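\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true, urlcolor=blue, linkcolor=red]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{observation}{Observation}

\newcommand{\AThr}{\mathcal{A}_{\mathcal{THR}}}
\newcommand{\A}{\mathcal{A}}

\title{A Short Proof and a Closed Form for Economic Censorship Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A fraud proof protects an optimistic rollup only if the honest party gets enough transactions on chain before a deadline. Berger, Felten, Mamageishvili and Sudakov modeled attempts to prevent this by bribery as a bidding game, in which some rounds are more expensive to censor than others. Their main theorem says that the attacker's winning threshold is linear in the defender's budget, does not depend on the order of the rounds, and obeys a nonlinear recurrence. Their proof relies on computer algebra, and they suspected that the recurrence has no closed-form solution.

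This paper gives a short proof of the full theorem from a single linear identity. The proof allows an arbitrary positive cost factor in each round, and it yields a closed form: the threshold ratio of the budgets is the quotient of two consecutive elementary symmetric polynomials in these factors.
\end{abstract}

\section{Introduction}

An optimistic rollup runs transactions away from Ethereum and reports the resulting state to it. A false report is overturned by a \emph{fraud proof}, in which an honest defender must post a sequence of moves within a fixed \emph{challenge period}. An attacker can therefore win without being right, by paying block proposers to leave these moves out until the period expires.

Berger, Felten, Mamageishvili and Sudakov~\cite{BFMS} turned this attack into a game with one round per block. The defender has to win $n$ of $t$ rounds. In each round she names a bid, and the attacker either pays to censor her or lets the transaction through. Censoring costs as much as the bid in a \emph{regular} round, and $k$ times as much in a \emph{special} round.

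The main theorem of that paper~\cite[Theorem 2]{BFMS} determines the least budget with which the attacker can force a win. Its proof has three stages. Four boundary cases are settled by arguments about the game. A recurrence is then derived by optimizing the defender's bid. Finally, exchanging two adjacent rounds is shown not to affect the result, which comes down to two identities between nested fractions that are checked in \texttt{Mathematica}.

\subsection{Our Contributions}

The last stage of that proof establishes a symmetry without explaining it. We start from the following question:

\begin{quote}
Is there a formula for the threshold from which its indifference to the order of the rounds can be read off?
\end{quote}

There is, and proving the formula directly replaces all three stages.

\paragraph{$\mathcal{G}^1_w$ Game.}
First, we let round $i$ have its own cost factor $w_i>0$. With $a$ and $d$ denoting the budgets of the attacker and the defender, we show that the attacker wins exactly when
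\[
a\cdot e_{n-1}(w)-d\cdot e_n(w)\geq 0,
\]
where $e_j$ is the $j$th elementary symmetric polynomial (Theorem~\ref{thm:weighted}). The reason is that, whatever the bid, the left-hand side is a fixed positive combination of its values after the attacker's two natural replies. The proof needs no optimization over bids, no exchange of rounds and no outside result.

\paragraph{$\mathcal{G}^1_k$ Game.}
Next, we take every $w_i$ in $\{1,k\}$ and read off each part of the main theorem of~\cite{BFMS}, along with a closed form for its recurrence (Theorem~\ref{thm:specials}). The threshold for regular rounds only~\cite[Theorem 1]{BFMS} is a special case. The bounds of~\cite[Theorem 3]{BFMS} also follow, with one hypothesis removed (Corollary~\ref{cor:bounds}).

Section~\ref{sec:eval} works through two examples, and Section~\ref{sec:conclusion} concludes.

\subsection{Related Literature}

The model and the statement of Theorem~\ref{thm:specials}, apart from the closed form, are due to~\cite{BFMS}. We know of no proof other than the one given there, and of no earlier appearance of the closed form. The motivating protocol is BoLD~\cite{bold}. Bribery against several concurrent proposers is treated in~\cite{BFMS,fox,saraf} and is not considered here.

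Bidding games in which the winning bid goes to a bank are the \emph{poorman} games of Lazarus et al.~\cite{lazarus}. With all factors equal to $1$, our game is a poorman race; Avni et al.~\cite{avni} solve such races for integer bids. Cheng, Chen and Hon~\cite{cheng} obtain the factor-$1$ recurrence in a multi-battle contest, and solve it for their boundary conditions by induction.

Playing by a potential goes back at least to Erd\H{o}s and Selfridge~\cite{ES}. The idea that a potential which averages its two successors gives strategies for \emph{both} players appears in the work of Spencer~\cite{spencer} and in the theory of Richman games~\cite{lazarus}. We borrow this method. Our contribution is the potential that fits the censorship game.

\section{Preliminaries}

As in~\cite{BFMS}, the attacker is Alice and the defender is Daria. Budgets and bids are nonnegative real numbers.

Let $w=(w_1,\ldots,w_t)$ be a list of positive numbers. For an integer $j$, put
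\[
e_j(w):=\sum_{\substack{S\subseteq\{1,\ldots,t\}\\ |S|=j}}\ \prod_{i\in S}w_i .
\]
Thus $e_0(w)=1$, we have $e_j(w)>0$ for $0\leq j\leq t$, and $e_j(w)=0$ for all other $j$. Permuting $w$ does not change $e_j(w)$. For $t\geq1$ we write $w':=(w_2,\ldots,w_t)$. Separating the sets that contain $1$ from those that do not gives
\begin{equation}\label{eq:pascal}
e_j(w)=e_j(w')+w_1\,e_{j-1}(w').
\end{equation}

\section{$\mathcal{G}^1_w$ Game}
\label{sec:weighted}

A state of the game $\mathcal{G}^1_w$ is a tuple $(w,n,d,a)$, known to both players, where:
\begin{itemize}
\item $w=(w_1,\ldots,w_t)$ lists the cost factors of the $t$ remaining rounds;
\item $n$ is the number of rounds that Daria still needs;
\item $d$ and $a$ are the remaining budgets of Daria and Alice.
\end{itemize}
Daria has won if $n=0$, and Alice has won if $n=t+1$. While $1\leq n\leq t$, a round is played:
\begin{enumerate}
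\item Daria bids $b\in[0,d]$.
\item Knowing $b$, Alice answers with $b'\in[0,a]$.
\item If $b'\geq w_1b$, Alice takes the round and the state becomes $(w',n,d,a-b')$. Otherwise Daria takes it and the state becomes $(w',n-1,d-b,a)$.
\end{enumerate}

\begin{theorem}\label{thm:weighted}
Let $1\leq n\leq t$. From the state $(w,n,d,a)$, Alice has a winning strategy if
\[
\Phi(w,n,d,a):=a\,e_{n-1}(w)-d\,e_n(w)
\]
is nonnegative, and Daria has a winning strategy if it is negative.
\end{theorem}

\begin{proof}
Consider any state with $1\leq n\leq t$, and note that $e_{n-1}(w')>0$. Depending on whether Alice \emph{matches} a bid $b$ by paying $w_1b$ or \emph{concedes} the round, the potential $\Phi$ becomes
\begin{align*}
M(b)&:=(a-w_1b)\,e_{n-1}(w')-d\,e_n(w'), \qquad\text{or}\\
C(b)&:=a\,e_{n-2}(w')-(d-b)\,e_{n-1}(w').
\end{align*}
In $M(b)+w_1C(b)$ the terms containing $b$ cancel, so~\eqref{eq:pascal} gives
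\begin{equation}\label{eq:key}
M(b)+w_1\,C(b)=\Phi\qquad\text{for every real } b.
\end{equation}

\emph{Daria wins if $\Phi<0$.}
Since $M$ is affine with negative slope, there is a real $x$ with $M(x)=\Phi/2<0$. By~\eqref{eq:key} also $C(x)<0$, and this forces $x<d$. Daria bids $b=\max\{x,0\}$. If Alice takes the round, the new potential is at most $M(b)\leq M(x)<0$. If Daria takes it, then $b>0$, so the new potential is $C(x)<0$. In this way Daria keeps the potential negative until the game ends. It cannot end with $n=t+1$, because the potential of such a state is $a\,e_t(w)\geq0$.

\emph{Alice wins if $\Phi\geq0$.}
We use induction on $t$, allowing $1\leq n\leq t+1$. If $n=t+1$, which covers $t=0$, she has already won. Otherwise, let Daria bid $b$.

If $M(b)\geq0$, then $a\geq w_1b$, so Alice can match, and she wins by induction.

If $M(b)<0$, then $C(b)>0$ by~\eqref{eq:key}. Hence $n\geq2$, since for $n=1$ we have $C(b)=b-d\leq0$. By induction, Alice has a winning strategy from $(w',n-1,d-b,a)$. She answers $b'=0$ and then follows that strategy. If $b>0$, this is indeed the next state. If $b=0$, she takes the round for free. The next state then differs only in that Daria needs one more round, so the same strategy still wins.
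\end{proof}

\begin{observation}
Both strategies use only the current factor and the multiset of the later ones. The theorem and its proof therefore remain valid when the order is not fixed in advance. It is enough that the multiset of factors is known and that each factor is announced before its round, even if the opponent chooses which one comes next.
\end{observation}

\begin{remark}
Identity~\eqref{eq:key} also shows how to find the potential. Try $\Phi=a\,f_{n-1}(w)-d\,f_n(w)$ with unknown coefficients $f_j$. The bid cancels from $M(b)+w_1C(b)$ whatever the $f_j$ are, and asking that the result be $\Phi$ leads to rule~\eqref{eq:pascal}.
\end{remark}

\section{$\mathcal{G}^1_k$ Game}
\label{sec:specials}

Fix $k\geq1$ and a string $\pi\in\{\mathbb{S},\mathbb{R}\}^t$ that marks each round as special or regular. The game $\mathcal{G}^1_k$ of~\cite{BFMS} is $\mathcal{G}^1_w$ with $w_i=k$ in special rounds and $w_i=1$ in regular ones. Alice's \emph{winning threshold} $\AThr(t,n,\pi,d)$ is the least $a$ for which she has a winning strategy.

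\begin{theorem}[{\cite[Theorem 2]{BFMS}}, with a closed form]\label{thm:specials}
Let $1\leq n\leq t$ and $d\geq0$, and let $\pi$ have $s$ special rounds. Then $\AThr(t,n,\pi,d)=\A(t,n,s)\cdot d$, where
\begin{equation}\label{eq:closed}
\A(t,n,s):=\frac{\sum_{i=0}^{n}\binom{s}{i}\binom{t-s}{n-i}k^i}{\sum_{i=0}^{n-1}\binom{s}{i}\binom{t-s}{n-1-i}k^i}.
\end{equation}
In particular, the threshold is linear in $d$ and depends on $\pi$ only through $s$. The function $\A$ satisfies the following relations, and they determine it.
\begin{enumerate}
\item For $1<n<t$ and $s\geq1$,
\[
\A(t,n,s)=\A(t-1,n-1,s-1)\cdot\frac{k+\A(t-1,n,s-1)}{k+\A(t-1,n-1,s-1)}.
\]
\item For $1<n<t$ and $s\leq t-1$,
\[
\A(t,n,s)=\A(t-1,n-1,s)\cdot\frac{1+\A(t-1,n,s)}{1+\A(t-1,n-1,s)}.
\]
\item On the boundary,
\begin{align*}
&\text{(a)}\ \ \A(t,1,s)=ks+t-s, &&\text{(b)}\ \ \A(t,n,0)=\frac{t-n+1}{n},\\
&\text{(c)}\ \ \A(t,n,t)=k\cdot\frac{t-n+1}{n}, &&\text{(d)}\ \ \A(t,t,s)=\frac{k}{s+k(t-s)}.
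\end{align*}
\end{enumerate}
\end{theorem}

The ranges in parts 1 and 2 are exactly those in which every term is defined.

\begin{proof}
Put $r_n(w):=e_n(w)/e_{n-1}(w)$. By Theorem~\ref{thm:weighted}, the threshold is $r_n(w)\cdot d$. Grouping the sets in $e_j(w)$ by the number $i$ of special rounds they contain shows that $r_n(w)=\A(t,n,s)$.

For $1<n<t$, rule~\eqref{eq:pascal} gives
\[
r_n(w)=\frac{e_n(w')+w_1e_{n-1}(w')}{e_{n-1}(w')+w_1e_{n-2}(w')}
=r_{n-1}(w')\cdot\frac{w_1+r_n(w')}{w_1+r_{n-1}(w')}.
\]
Listing a special round first gives part 1, and listing a regular round first gives part 2.

Parts 3(a) and 3(d) are the identities $r_1(w)=\sum_i w_i$ and $1/r_t(w)=\sum_i 1/w_i$. If all factors equal $c$, then $r_n(w)=c\binom{t}{n}/\binom{t}{n-1}=c\,(t-n+1)/n$, which gives 3(b) and 3(c).

Finally, every triple $(t,n,s)$ is covered by 3(a) or 3(d), or is reduced to $t-1$ by part 1 or part 2. So the relations determine $\A$.
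\end{proof}

The following bounds are proved in~\cite[Theorem 3]{BFMS} under the additional assumption $s\geq n-1$.

\begin{corollary}\label{cor:bounds}
For all $1\leq n\leq t$ and $0\leq s\leq t$,
\[
\frac{t+s(k-1)-k(n-1)}{n}\leq\A(t,n,s)\leq\frac{t+s(k-1)-(n-1)}{n}.
\]
\end{corollary}

\begin{proof}
Each $n$-set arises in $n$ ways by adding an element to an $(n-1)$-set, so
\[
n\,e_n(w)=\sum_{|S|=n-1}\Bigl(\prod_{i\in S}w_i\Bigr)\sum_{i\notin S}w_i .
\]
Dividing by $e_{n-1}(w)$ shows that $n\A(t,n,s)$ is a weighted average of the sums $\sum_{i\notin S}w_i$. All the factors together add up to $t+s(k-1)$, and those in $S$ add up to between $n-1$ and $k(n-1)$.
\end{proof}

\section{Evaluation}
\label{sec:eval}

A small example shows that the order of the rounds affects the play, although it does not affect the winner. Take $t=3$, $n=2$, $s=1$ and $k=2$. Then $e_2=5$ and $e_1=4$, so against $d=4$ Alice needs exactly $a=5$. If the special round comes first, then $M(b)=6-4b$ and $C(b)=2b-3$, and she matches first bids up to $3/2$. If a regular round comes first, then $M(b)=7-3b$ and $C(b)=3b-7$, and she matches first bids up to $7/3$.

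For BoLD, the estimates in~\cite{BFMS} are $t=50000$, $n=60$, $s=1000$ and $k=60$. With these values, \eqref{eq:closed} is a sum of $61$ terms divided by a sum of $60$ terms, and Corollary~\ref{cor:bounds} places it between $1757$ and $1816$. Against an attacker holding \$10B, the defender's critical budget thus lies between \$5.5M and \$5.7M, in agreement with the \$5.6M reported there.

\section{Conclusion}
\label{sec:conclusion}

The winner of the single-proposer censorship game is decided by the sign of $a\,e_{n-1}(w)-d\,e_n(w)$. Linearity of the threshold, its indifference to order and its recurrence come from the linearity of this expression, its symmetry and rule~\eqref{eq:pascal}, respectively.

The argument needs the multiset of factors to be known. It does not give exact winning probabilities when the factors are drawn independently as the game proceeds, as in the probabilistic variant of~\cite{BFMS}. Determining those probabilities is a natural next problem.

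\end{document}
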